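# Amplitude equations of all orders and stable rotating waves at Turing bifurcations of bulk-surface reaction-diffusion systems in a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude equations are derived and justified for Turing bifurcations of bulk-surface reaction-diffusion systems in a ball, allowing nonlinear bulk kinetics, nonlinear coupling and different numbers of bulk and surface species. The Taylor polynomials that such equations can have are characterised at every order. Although the cubic truncation is always a gradient system, its prediction of steady patterns can fail robustly. For every odd wavenumber $\ell\geq17$, there is an open set of systems whose ground state first loses stability through a real eigenvalue and gives rise directly to stable rotating waves. This happens even with linear bulk kinetics and Robin coupling. The proof combines the invariant theory of binary forms with a realisation theorem and a dimension count.

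## 1 Introduction

Bulk-surface reaction-diffusion equations (BS-RDEs) carry Turing's mechanism [1] over to species that are exchanged between a domain and its boundary. They arise, for instance, in models of cell polarity, and their linear stability has been studied in [2, 3]. Paquin-Lefebvre, Nagata and Ward [4] developed a weakly nonlinear theory on a disk.

The closest work to ours is that of Villar-Sepúlveda, Champneys, Cusseddu and Madzvamuse [5]. They formally derive the leading-order amplitude equations in a ball, for linear bulk kinetics and linear Robin coupling. They leave open nonlinear bulk kinetics, nonlinear coupling, unequal numbers of species, and the dynamics at higher wavenumbers.

These amplitude equations have $O(3)$ symmetry. For even wavenumber $\ell$, the transcritical branches are generically unstable [6, 7]. For odd $\ell$, stable steady branches can occur, and low values of $\ell$ are analysed in [8, 9]. Since the cubic truncation is a gradient system, one might expect every stable pattern born at such a bifurcation to be steady.

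We prove three results.

- Theorem 1 extends the main theorem of [5] to nonlinear bulk kinetics and coupling, and makes it rigorous. It also corrects the unfolding coefficient when the exchange rates or bulk diffusivities are varied.
- Theorem 2 determines exactly which amplitude equations occur, to any order.
- Theorem 3, the main result, shows that the expectation above is false for every odd $\ell\geq17$, on an open set of systems that meets the class of [5].

It is known from Field [10] and Krupa [11] that patterns with little symmetry generically drift along their group orbits. Branches of drifting states are part of Field's bifurcation theory [12], whose semialgebraic approach we follow in Section 3.4. Melbourne [13] found such branches at steady-state bifurcations for other representations. To our knowledge, *stable* branches of this kind have not been established for a single spherical wavenumber, even at the level of normal forms. The realisation of prescribed Taylor polynomials in parabolic equations goes back to Poláčik [14], who used spatially dependent equations.

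Section 2 presents the class of systems and states the results. Section 3 analyses the normal forms and deduces Theorem 3 from Theorems 1 and 2, which are proved in Section 4. Section 5 gives two examples, and Section 6 concludes.

## 2 General theory

### 2.1 A class of nonlinear bulk-surface systems in a ball

Let $\Omega\subset\mathbb R^3$ be the ball of radius $R$ and let $\Gamma=\partial\Omega$. For $U\in\mathbb R^N$ and $u\in\mathbb R^n$, consider

$$
\begin{cases}
\partial_tU=\mathbb D_U\nabla^2_\Omega U+f(U)&\text{in }\Omega,\\
\mathbb D_U\,\partial_rU=h(U,u)&\text{on }\Gamma,\\
\partial_tu=\mathbb D_u\nabla^2_\Gamma u+g(U,u)&\text{on }\Gamma.
\end{cases}\tag{1}
$$

The diffusion matrices are diagonal and positive. All the data are smooth and may depend smoothly on a parameter $\mu$. We write $w=(U,u)$, $w_\Gamma=(U|_\Gamma,u)$ and $b=(h,g)$. The class studied in [5] is

$$
N=n,\qquad f=-BU,\qquad h=K(u-U),\qquad g=g_0(u)-K(u-U),\tag{2}
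$$

with $B$ and $K$ diagonal and nonnegative.

### 2.2 Linearised analysis about the ground state

Suppose that (1) has a radial steady state $P=(U^*(r),u^*)$ at $\mu=\mu^*$, called the ground state. Let $\mathcal H_p$ be the space of real spherical harmonics of degree $p$, with the $L^2(S^2)$ norm, and let $\Pi_p$ be the orthogonal projection onto it.

A *profile* is a pair $w=(U(r),u)$ with $\int_0^R(|U'|^2+|U|^2)r^2dr<\infty$ and $u$ constant. For profiles, define

$$
\langle w,\tilde w\rangle=\int_0^RU\cdot\tilde U\,r^2dr+R^2\,u\cdot\tilde u,
$$

$$
G_k(w_1,\dots,w_k;\tilde w)=\frac1{k!}\Big[\int_0^RD^kf(U^*)(U_1,\dots,U_k)\cdot\tilde U\,r^2dr+R^2D^kb(P_\Gamma)(w_{1\Gamma},\dots,w_{k\Gamma})\cdot\tilde w_\Gamma\Big],
$$

$$
\mathbb B_p(w;\tilde w)=G_1(w;\tilde w)-\int_0^R\big(r^2\,\mathbb D_UU'\cdot\tilde U'+p(p+1)\,\mathbb D_UU\cdot\tilde U\big)dr-p(p+1)\,\mathbb D_uu\cdot\tilde u .
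$$

For nonzero $Y\in\mathcal H_p$, the function $e^{\lambda t}wY$ solves the linearised system exactly when $\mathbb B_p(w;\cdot)=\lambda\langle w,\cdot\rangle$. This is the weak form of a linear boundary value problem in $r$.

We call $\mu^*$ a *Turing point of wavenumber* $\ell\geq1$ if three conditions hold.

1. The only eigenvalue of these problems on the imaginary axis is $\lambda=0$, and it occurs only for $p=\ell$.
2. The solutions of $\mathbb B_\ell(\varphi;\cdot)=0$ and $\mathbb B_\ell(\cdot;\psi)=0$ are unique up to scale, and can be normalised by $\langle\varphi,\psi\rangle=1$.
3. The following number is nonzero:
$$
C_{1,1}=\frac{d}{d\mu}\mathbb B_\ell(\varphi;\psi)\Big|_{\mu=\mu^*}.\tag{3}
$$

In (3), $\varphi$ and $\psi$ are held fixed, and the derivative is taken along the branch of ground states, which exists by condition 1. The Turing point is *primary* if no eigenvalue has positive real part. We use the critical eigenvalue $\varepsilon=C_{1,1}(\mu-\mu^*)+O(|\mu-\mu^*|^2)$ as the parameter, and continue $P$, $\varphi$ and $\psi$ smoothly in it.

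### 2.3 The main results

We collect the usual amplitudes into one function $Y=\sum_mA_mY_\ell^m\in\mathcal H_\ell$.

**Theorem 1.** *Near a Turing point of (1), and for any $k\geq4$, there is a locally invariant $C^k$ manifold $w=P+\varphi Y+W(Y,\varepsilon)$, with $W=O(\|Y\|^2)$. It contains all solutions that stay near $P$ for all $t\in\mathbb R$, and it is locally exponentially attracting if the Turing point is primary. The flow on it is $O(3)$-equivariant and is given by*

$$
\dot Y=F(Y,\varepsilon)=\varepsilon Y+q\,\Pi_\ell(Y^2)+\sum_{p=0,2,\dots,2\ell}c_p\,\Pi_\ell\big(Y\,\Pi_p(Y^2)\big)+O\big(|\varepsilon|\|Y\|^2+\|Y\|^4\big).\tag{4}
$$

*Here $q=G_2(\varphi,\varphi;\psi)$ for even $\ell$, $q=0$ for odd $\ell$, and*

$$
c_p=2G_2(\varphi,w_p;\psi)+G_3(\varphi,\varphi,\varphi;\psi),\qquad 
\mathbb B_p(w_p;\cdot)=\delta_{p\ell}\,q\,\langle\varphi,\cdot\rangle-G_2(\varphi,\varphi;\cdot),\tag{5}
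$$

*with $\langle w_\ell,\psi\rangle=0$ when $\ell$ is even. The coefficients are evaluated at $\mu^*$.*

To describe all orders, consider maps from $\mathcal H_\ell$ to polynomial functions on $S^2$, multiplied pointwise. Let $\mathcal T$ be the smallest algebra of such maps that contains the constants and $Y\mapsto Y$ and is closed under every $\Pi_p$. It is graded by the degree in $Y$. We call the elements of $\mathcal T_\ell=\Pi_\ell\mathcal T$ *tree fields*.

**Theorem 2.** *Let $\ell\geq1$. Every Taylor polynomial of $F$ at $(0,0)$ has the form*

$$
\varepsilon Y+\sum_{i\geq0}\varepsilon^iT_i(Y),\qquad T_i\in\mathcal T_\ell,\quad T_i=O(\|Y\|^2).\tag{6}
$$

*Conversely, every polynomial (6) is attained, to any prescribed order, at a primary Turing point of a system (2) with $B,K$ positive and $g_0$ polynomial.*

By Lemma 1 below, this includes all equivariant nonlinearities of degree at most four. It includes those of any degree after multiplication by a positive factor.

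A *rotating wave* is a nonconstant solution $e^{t\xi}\cdot w_0$ with $\xi\in\mathfrak{so}(3)$, that is, a rigidly rotating pattern.

**Theorem 3.** *Let $\ell\geq17$ be odd. There are an integer $k$ and a system (2), with $B,K$ positive and $g_0$ polynomial, for which the following holds. This system, and every system (1) sufficiently $C^k$-close to it, has a primary Turing point of wavenumber $\ell$. For all sufficiently small $\varepsilon>0$ it has a compact, asymptotically stable, four-dimensional invariant manifold $\mathcal M_\varepsilon$, at distance of order $\sqrt\varepsilon$ from $P$, such that:*

1. *$\mathcal M_\varepsilon$ contains no steady state, and each of its points has a symmetry group of order at most two.*
2. *Every solution starting near $\mathcal M_\varepsilon$ converges to one of finitely many $O(3)$-orbits of rotating waves, whose angular velocities satisfy $0<|\xi|=O(\varepsilon^2)$.*
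3. *At least one of these orbits is asymptotically stable.*

Closeness refers to $f,h,g,\mathbb D_U,\mathbb D_u$ on a fixed neighbourhood of $\mu^*$ and of the range of $P$.

## 3 The dynamics of the normal forms

### 3.1 Tree fields and the cubic truncation

Put $\omega=|\nabla Y|^2$, with the gradient taken on $S^2$, and define $M_k(Y)v=\Pi_\ell(\omega^kv)$ for $v\in\mathcal H_\ell$. For $Y\neq0$ we have $\omega>0$ almost everywhere, so $M_k(Y)$ is positive definite.

**Lemma 1.** *Let $G$ be an $O(3)$-equivariant polynomial vector field on $\mathcal H_\ell$.*

*(a) If $\deg G\leq4$, then $G\in\mathcal T_\ell$.*

*(b) $M_kG\in\mathcal T_\ell$ for all large $k$.*

*(c) $\varrho G\in\mathcal T_\ell$ for some invariant polynomial $\varrho$ that is positive away from the origin.*

The proof is in Supplementary Materials A.

The truncation of (4) is the gradient of

$$
\tfrac\varepsilon2\|Y\|^2+\tfrac q3\int_{S^2}Y^3+\tfrac14\sum_pc_p\|\Pi_p(Y^2)\|^2 .
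$$

This recovers the known variational structure of low-order $O(3)$ normal forms (see [7, 8]). In particular, the truncation has no periodic orbits or heteroclinic cycles.

In the rest of this section $\ell\geq3$ is odd. We first find cubic terms that stabilise patterns with almost no symmetry. We then show that higher-order terms set these patterns in motion.

### 3.2 Quartic invariants near the sectoral harmonic

Identify $Y$ with the binary form $\sum_i\binom{2\ell}ia_ix^{2\ell-i}y^i$, where $a_i=\binom{2\ell}i^{-1/2}A_{\ell-i}$. Rotations act through $SU(2)$, and

$$
a_{2\ell-i}=(-1)^{\ell-i}\,\bar a_i,\qquad \|Y\|^2=\sum_i\tbinom{2\ell}i|a_i|^2 .
$$

We use the symbolic method [15]. Take a product of differences of the letters $\alpha,\beta,\gamma,\delta$ in which each letter occurs $2\ell$ times. Expanding it and replacing $\alpha^{i_1}\beta^{i_2}\gamma^{i_3}\delta^{i_4}$ by $a_{i_1}a_{i_2}a_{i_3}a_{i_4}$ gives an invariant.

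For $1\leq k\leq\ell/3$, let $Q_k$ be the invariant obtained from

$$
\Big(\frac{X_1^2+X_2^2+X_3^2}2\Big)^{\ell-3k}(X_1X_2X_3)^{2k},
$$

where $X_1=(\alpha-\gamma)(\beta-\delta)$, $X_2=(\alpha-\delta)(\beta-\gamma)$ and $X_3=X_1-X_2=(\alpha-\beta)(\gamma-\delta)$. This symbol is symmetric in all four letters. Every monomial of $Q_k$ has index sum $4\ell$.

Now replace $\gamma,\delta$ by $-1/\gamma,-1/\delta$ and multiply by $(\gamma\delta)^{2\ell}$. The symbol becomes

$$
S_k=(\Theta+X_3^2)^{\ell-3k}\,\Theta^{2k}X_3^{2k},\qquad \Theta=(1+\alpha\gamma)(1+\beta\delta)(1+\alpha\delta)(1+\beta\gamma).
$$

In $S_k$, the monomial $\alpha^{i_1}\beta^{i_2}\gamma^{i_3}\delta^{i_4}$ stands for $a_{i_1}a_{i_2}\bar a_{i_3}\bar a_{i_4}$. Hence $Q_k$ is real. By the symmetry of the original symbol, the total coefficient of this term in $Q_k$ is its coefficient in $S_k$ times the number of orderings of $(i_1,i_2,2\ell-i_3,2\ell-i_4)$.

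The index sum shows that the only monomials with at least two factors from $\{a_0,a_{2\ell}\}$ are multiples of $|a_0|^2|a_i|^2$. Setting $\beta=\delta=0$ and $x=\alpha\gamma$, we find that their contribution to $Q_k$ is

$$
12|a_0|^2\sum_{i=1}^{2\ell-1}\chi_{k,i}|a_i|^2,\qquad 
\sum_i\chi_{k,i}x^i=x^{2k}(1+x)^{2k}(1+x+x^2)^{\ell-3k}.\tag{7}
$$

Thus $\chi_{k,i}=\chi_{k,2\ell-i}$, with $\chi_{k,i}=0$ for $i<2k$ and $\chi_{k,i}>0$ for $2k\leq i\leq\ell$.

Formula (7) is the Hessian at the sectoral harmonic $\operatorname{Re}Y_\ell^\ell$. For $\ell=3$ it gives eigenvalues in the ratio $2:3$ for the modes $m=1$ and $m=0$, in agreement with the normal form listed in [5, Section 3.3].

We will destabilise a single mode $a_j$, where

$$
j\text{ is odd},\qquad 5\leq j\leq\ell/3,\qquad\gcd(j,\ell)=1.\tag{8}
$$

Such a $j$ exists for every odd $\ell\geq17$: take the least prime $j\geq5$ that does not divide $\ell$. If $j=5,7,11$, then $\ell\geq17,25,35$ respectively. If $j\geq13$, the preceding prime exceeds $j/2$, so $\ell>35j/2$.

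For $Q=\sum_k\nu_kQ_k$, put $\chi_i=\sum_k\nu_k\chi_{k,i}$. Let $\tau$ be the real symmetric $2\times2$ matrix of the coefficients in $\sum_k\nu_kS_k$ of the products of $(\alpha^{2j},\alpha^j\beta^j)$ with $(\gamma^{2j},\gamma^j\delta^j)$.

**Lemma 2.** *Under (8), $Q$ can be chosen so that $\chi_j=0$, $\chi_i>0$ for all other $2\leq i\leq\ell$, and $\tau$ is positive definite.*

*Proof.* Let $k=(j-1)/2\geq2$. Then $\chi_{k,j-1}=1$ and $\chi_{k,j}=\ell-k$. Start with

$$
Q=Q_1-\frac{\chi_{1,j}}{\ell-k}\,Q_k,
$$

for which $\chi_j=0$ and $\chi_i>0$ when $2\leq i<j-1$. The sequence $\chi_{1,i}$ is log-concave, being a convolution of log-concave sequences without internal zeros. Therefore

$$
\frac{\chi_{1,j}}{\chi_{1,j-1}}\leq\frac{\chi_{1,4}}{\chi_{1,3}}=\frac{\ell^2-\ell-4}{2(\ell-1)}<\frac\ell2<\ell-k,
$$

which gives $\chi_{j-1}>0$. Adding a large multiple of $Q_{k+1}$ makes $\chi_i>0$ for $j<i\leq\ell$, without changing $\chi_i$ for $i\leq j$. These properties survive the addition of positive multiples of $Q_{j-1}$ and $Q_j$, which we now use to adjust $\tau$.

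The part of $S_j$ of degree $2j$ in $(\alpha,\beta)$ is $X_3^{2j}$. So $Q_j$ contributes $vv^\top$ to $\tau$, where

$$
v=\Big(1,\,-\tbinom{2j}j\Big)^\top
$$

lists the coefficients of $\alpha^{2j}$ and $\alpha^j\beta^j$ in $(\alpha-\beta)^{2j}$.

The corresponding part of $S_{j-1}$ is $X_3^{2j-2}$ times a polynomial that is quadratic and symmetric in each of the pairs $(\alpha,\beta)$ and $(\gamma,\delta)$. Expand this polynomial in the four products $(\alpha\pm\beta)^2(\gamma\pm\delta)^2$. Setting $\alpha=\beta$ and $\gamma=\delta$ shows that the coefficient of $(\alpha+\beta)^2(\gamma+\delta)^2$ is

$$
e=\tfrac1{16}\tbinom{4(\ell-j+1)}2>0 .
$$

On the line $v^\perp$ the other three products contribute nothing. There $Q_{j-1}$ contributes the quadratic form $y\mapsto e\,(v'\cdot y)^2$, where

$$
v'=\Big(1,\;2\tbinom{2j-2}{j-1}-2\tbinom{2j-2}j\Big)^\top
$$

lists the same two coefficients of $(\alpha-\beta)^{2j-2}(\alpha+\beta)^2$. The second entries of $v$ and $v'$ have opposite signs, so these vectors are independent. A large multiple of $Q_{j-1}$ therefore makes $\tau$ positive on $v^\perp$. A still larger multiple of $Q_j$ makes it positive definite. ∎

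### 3.3 An attracting circle of patterns with little symmetry

Let $Y_*$ be the unit sectoral harmonic, with $a_0=a_*=1/\sqrt2$ and $a_1=\dots=a_\ell=0$. The normal space to its group orbit is $\mathcal N=\{\operatorname{Im}a_0=0,\ a_1=0\}$.

The symmetry group $\Sigma$ of $Y_*$ has order $4\ell$. It is generated by the rotation through $2\pi/\ell$, a meridional reflection and the equatorial reflection. These act on $z=a_j$ by

$$
z\mapsto e^{\pm2\pi \mathrm i j/\ell}z,\qquad z\mapsto\bar z,\qquad z\mapsto-z .
$$

By (8), this is the faithful action of the symmetry group of a regular $2\ell$-gon. By the slice theorem, points of $Y_*+\mathcal N$ near $Y_*$ have symmetry groups contained in $\Sigma$. Those with $z\neq0$ therefore have at most two symmetries.

Near $Y_*$ on $Y_*+\mathcal N$, any equivariant field splits uniquely as

$$
G(Y)=G^\perp(Y)+\xi(Y)Y,\qquad G^\perp(Y)\in\mathcal N,\quad\xi(Y)\in\mathfrak{so}(3).\tag{9}
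$$

The field $G^\perp$ is $\Sigma$-equivariant. Trajectories of $G$ are trajectories of $G^\perp$ composed with time-dependent rotations [11].

With $Q$ from Lemma 2, put

$$
E_\eta=\tfrac14(\|Y\|^2-1)^2+Q-\eta Q_1 .
$$

Then $-\nabla E_\eta$ is $Y$ plus a cubic equivariant, and it vanishes at $Y_*$.

**Lemma 3.** *For small $\eta>0$, the field $(-\nabla E_\eta)^\perp$ has a normally hyperbolic, attracting, $\Sigma$-invariant circle near $Y_*$. This circle lies in $\{z\neq0\}$ and is a graph over $\arg z$.*

*Proof.* Write $a_0=a_*+\rho$. Give $z$ weight one and all other coordinates on $\mathcal N$ weight two.

Consider a monomial of $Q$ with a factor $a_0$ and two factors from $\{a_j,a_{2\ell-j}\}$. Its fourth index must be $4\ell-2j$, $2\ell$ or $2j$. The first value is out of range, and the second is accounted for in (7). The third gives $a_0a_{2j}\bar z^2$. Monomials with $a_{2\ell}$ in place of $a_0$ are the conjugates of these. The only monomial in $z,\bar z$ alone is $|z|^4$.

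The ordering numbers for $a_0^2|a_{2j}|^2$, $a_0a_{2j}\bar z^2$ and $|z|^4$ are $24$, $12$ and $6$. Since $\chi_j=0$, we obtain, up to terms of weight at least five,

$$
E_0=\Big(2a_*\rho+\tbinom{2\ell}j|z|^2\Big)^2+\sum_{\substack{2\leq i\leq\ell\\ i\neq j,\,2j}}6(2-\delta_{i\ell})\chi_i|a_i|^2+6\,\bar y^\top\tau y,\qquad y=\begin{pmatrix}2a_*a_{2j}\\z^2\end{pmatrix}.\tag{10}
$$

The Hessian on $\mathcal N$ thus vanishes on the $z$-plane and is positive definite on its complement. Because $\tau$ is positive definite, the minimum of (10) over the other coordinates is $\beta_0|z|^4$ with $\beta_0>0$.

Let $\pi(Y)$ be the projection onto $\mathcal N$ along $\mathfrak{so}(3)Y$. Invariance of $E_\eta$ gives $(-\nabla E_\eta)^\perp=-\pi\pi^*\nabla_{\mathcal N}E_\eta$, and $\pi\pi^*=I$ at $Y_*$.

Reduce this field to its centre manifold over the $z$-plane. The reduced equation is odd in $z$ by symmetry. At $\eta=0$, the quadratic part of the manifold is therefore the minimiser of (10). Along the manifold $\nabla_{\mathcal N}E_0=O(|z|^3)$, and its $z$-component is the gradient of $\beta_0|z|^4$ to leading order. Since $\chi_{1,j}>0$, it follows that

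$$
\dot z=\beta_1\eta z-\beta_2|z|^2z+O(|\eta||z|^3+|z|^5),\qquad\beta_1,\beta_2>0 .
$$

Put $z=\sqrt\eta\,\zeta$ and rescale time by $\eta$. The result is a $C^1$-small perturbation of $\zeta'=\beta_1\zeta-\beta_2|\zeta|^2\zeta$, which has a normally hyperbolic attracting circle of equilibria. Such a circle persists as a locally unique invariant circle [16], and uniqueness makes it $\Sigma$-invariant. The directions transverse to the centre manifold contract at a rate independent of $\eta$. ∎

Fix such an $\eta$. Let $\mathcal K$ be the $O(3)$-orbit of a set $\{Y_*+v: v\in\mathcal N,\ \|v\|\leq r_0,\ |z|\geq r_1>0\}$ that contains the circle in its interior, with $r_0$ small. Then $\mathcal K$ is compact and semialgebraic, and all its points have at most two symmetries.

### 3.4 The effect of higher-order terms

A point $Y\in\mathcal K$ is a *relative equilibrium* of an equivariant field $G$ if $G(Y)=\xi Y$ for some $\xi\in\mathfrak{so}(3)$. It is *degenerate* if the map induced by $DG(Y)-\xi$ on $\mathcal H_\ell/\mathfrak{so}(3)Y$ is singular. Differentiating (9) identifies this map with $DG^\perp(Y)$.

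Call $G$ *exceptional* if it has a zero or a degenerate relative equilibrium in $\mathcal K$. At a given point $Y$, these conditions depend only on the 1-jet $(G(Y),DG(Y))$.

**Lemma 4.** *There are homogeneous tree fields $T_1,\dots,T_s$ of odd degrees at least three, a ball $\mathcal B\supset\mathcal K$ and constants $r,C$ with the following property. For every equivariant $C^r$ field $G$ and every $Y\in\mathcal K$, some combination $\sum_it_iT_i$ with $|t|\leq C\|G\|_{C^r(\mathcal B)}$ has the same 1-jet as $G$ at $Y$.*

*Proof.* Let $I=(I_1,I_2,\dots)$ be finitely many homogeneous generators of the polynomial invariants. Let $G_1,G_2,\dots$ be finitely many homogeneous generators of the module of polynomial equivariants. By the theorems of Schwarz and Poénaru [17, Chapter XII], every smooth equivariant field is $\sum_i\theta_i(I)G_i$ with $\theta_i$ smooth.

By the open mapping theorem for Fréchet spaces, the $\theta_i$ can be chosen with $C^1$ norms on $I(\mathcal K)$ controlled by some $\|G\|_{C^r(\mathcal B)}$. Replacing $\theta_i$ by its affine approximation at $I(Y)$ shows that the fields $G_i$ and $I_mG_i$ have the stated interpolation property. Approximation extends it to $C^r$ fields.

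Choose $k\geq1$ so that all $M_kG_i$ and $M_kI_mG_i$ are tree fields, by Lemma 1(b), and take these as the $T_i$. Their degrees are odd because $\ell$ is odd. Now apply the interpolation property to $M_k^{-1}G$, cut off invariantly near the origin, and multiply by $M_k$. ∎

Fix $D\geq1$ with $\deg T_i\leq2D+3$ for all $i$. Let $\mathcal J$ be the finite-dimensional affine space of polynomials

$$
J(\varepsilon)=Y+\sum_{m=0}^D\varepsilon^mJ_m(Y),
$$

where $J_m$ is a tree field whose terms have odd degrees between $3$ and $2m+3$.

Rescale the amplitude equation by $F_\varepsilon(Y)=\varepsilon^{-3/2}F(\sqrt\varepsilon\,Y,\varepsilon)$, with slow time $\varepsilon t$. Take the smoothness in Theorem 1 to be at least $\max(r,2D+5)$. By Theorem 2, each system then determines a $J\in\mathcal J$ with

$$
\|F_\varepsilon-J(\varepsilon)\|_{C^r(\mathcal B)}=O(\varepsilon^{D+1}),\tag{11}
$$

and every $J\in\mathcal J$ occurs.

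**Lemma 5.** *There is a closed, nowhere dense set $\mathcal Z\subset\mathcal J$ such that, if (11) holds with $J\notin\mathcal Z$, then $F_\varepsilon$ is not exceptional for any sufficiently small $\varepsilon>0$.*

*Proof.* Fix $\varepsilon>0$, and let $Y\in\mathcal K$ have symmetry group $H$. Let $d_H$ be the dimension of the $H$-fixed part of the normal space to its orbit. The points of this orbit type form a manifold of dimension $3+d_H$.

The space $\mathcal J$ contains the directions $\varepsilon^DT_i$. By Lemma 4, the 1-jet of $J(\varepsilon)$ at $Y$ therefore ranges over all 1-jets of smooth equivariant fields. In particular, its value ranges over $\operatorname{Fix}(H)$. We count the conditions on $J$ in the two exceptional cases.

- *A zero at $Y$.* Since $|H|\leq2$, some circle of rotations commutes with $H$. Its generator gives a nonzero vector in $\operatorname{Fix}(H)$ tangent to the orbit. A zero therefore has codimension $\dim\operatorname{Fix}(H)\geq d_H+1$.
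- *A degenerate relative equilibrium at $Y$.* Being a relative equilibrium has codimension $d_H$. Consider the equivariant field given near the orbit by $\gamma(Y+v)\mapsto\gamma v$, for $\gamma\in O(3)$ and $v$ normal. Adding $t$ times this field adds $tI$ to the induced map. Degeneracy is thus a further nontrivial algebraic condition, and the codimension is again at least $d_H+1$.

The pairs $(J,Y)$ in these two cases form a semialgebraic set of dimension at most $\dim\mathcal J+2$. Its nonempty fibres over $J$ contain three-dimensional group orbits. Hence the $J$ for which $J(\varepsilon)$ is exceptional form a set of dimension at most $\dim\mathcal J-1$.

Letting $\varepsilon$ vary, the semialgebraic set

$$
\mathcal E=\{(J,\varepsilon):0<\varepsilon\leq1,\ J(\varepsilon)\text{ is exceptional}\}
$$

has dimension at most $\dim\mathcal J$. Every nonempty semialgebraic set satisfies $\dim(\overline{\mathcal E}\setminus\mathcal E)<\dim\mathcal E$ [18, Section 2.8]. So $\mathcal Z=\{J:(J,0)\in\overline{\mathcal E}\}$ is closed and nowhere dense.

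Suppose that $F_\varepsilon$ is exceptional along a sequence $\varepsilon\to0$. Apply Lemma 4 to $\varepsilon^{-D}(F_\varepsilon-J(\varepsilon))$ at an offending point. By (11), this gives a polynomial $\tilde J\in\mathcal J$ that differs from $J$ only by $O(\varepsilon)$ in the coefficient $J_D$, and whose value at $\varepsilon$ has the same 1-jet there as $F_\varepsilon$. Then $(\tilde J,\varepsilon)\in\mathcal E$, and in the limit $J\in\mathcal Z$. ∎

### 3.5 Proof of Theorem 3

By Lemma 1(a), $-\nabla E_\eta\in\mathcal J$. Choose $J\notin\mathcal Z$ close to it, and realise $J$ by Theorem 2.

The primary Turing point persists under perturbation of the system, by the implicit function theorem. The Taylor coefficients of $F$ are obtained from finitely many linear problems, given in (12) below, so they depend continuously on the data in a suitable $C^k$ norm. Thus every nearby system also has $J\notin\mathcal Z$, with $J(0)$ close to $-\nabla E_\eta$.

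For small $\varepsilon>0$, the circle of Lemma 3 therefore persists for $F_\varepsilon^\perp$. Its $O(3)$-orbit is a compact four-dimensional invariant manifold in $\mathcal K$. By Lemma 5, this manifold contains no zero of $F_\varepsilon$.

The meridional reflection fixes two points of the circle and reverses its orientation, so $F_\varepsilon^\perp$ vanishes at these points. All its zeros on the circle are nondegenerate, again by Lemma 5. They are therefore finite in number, and alternately attracting and repelling along the circle. The attracting ones are sinks of $F_\varepsilon^\perp$, since the normal directions contract. Nearby trajectories approach the circle with asymptotic phase [16], so each converges to a zero.

At such a zero, $F_\varepsilon(Y)=\xi Y$ with $\xi\neq0$, which gives a rotating wave. The field $J(0)$ is the gradient of an invariant function, so it is orthogonal to $\xi Y$. Hence

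$$
\|\xi Y\|\leq\|F_\varepsilon(Y)-J(0)(Y)\|=O(\varepsilon).
$$

In the original time, the angular velocity is $O(\varepsilon^2)$.

Finally, the manifold of Theorem 1 is equivariant and attracts exponentially with asymptotic phase (Section 4.1). All these statements therefore pass to (1). ∎

## 4 Calculation of the amplitude equations

### 4.1 Reduction and unfolding

The nonlinear boundary condition is handled by the weak form of (1). Let $Z=W^{1,4}(\Omega)^N\times W^{1,4}(\Gamma)^n$, and let $X$ be the dual of the corresponding $W^{1,4/3}$ space. The diffusion operator, with homogeneous Neumann conditions in the bulk, generates an analytic semigroup on $X$. It has domain $Z$ and compact resolvent [19].

The remaining terms of (1) form the functional

$$
\tilde w\mapsto\int_\Omega f(U)\cdot\tilde U+\int_\Gamma b(w_\Gamma)\cdot\tilde w_\Gamma .
$$

Elements of $Z$ are continuous, and the trace is bounded on $W^{\sigma,4/3}(\Omega)$ for $3/4<\sigma<1$. This functional is therefore a smooth map from $Z$ into a fractional power space $X^\theta$ with $\theta>0$. Thus (1) is a semilinear parabolic equation with phase space $Z$.

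Its linearisation $\mathcal L$ acts on $wY$, for $Y\in\mathcal H_p$, through $\mathbb B_p$. Since $\mathcal L$ is invertible on radial functions, $P$ continues smoothly in $\mu$. The condition $\langle\varphi,\psi\rangle\neq0$ excludes Jordan chains, so the centre space is $\varphi\mathcal H_\ell$. Differentiating $\mathbb B_\ell(\varphi;\cdot)=\varepsilon\langle\varphi,\cdot\rangle$ in $\mu$ and testing with $\psi$ gives $d\varepsilon/d\mu=C_{1,1}$.

The centre manifold theorem for semilinear parabolic equations [20, Chapter 6], [21] now gives a locally invariant $C^k$ manifold tangent to the centre space. It contains all small entire solutions and inherits the symmetry. If there is no unstable spectrum, it attracts exponentially with asymptotic phase.

One point needs attention, because the diffusion matrices may depend on $\mu$. A smooth linear change of variables makes the spectral projections independent of $\mu$. The fixed-point equation for the manifold then involves the hyperbolic part of $\mathcal L$ only through its Green's function. This is bounded from $X^\theta$ to $Z$ by $C|t|^{\theta-1}e^{-c|t|}$, for some $c>0$. Its $\mu$-derivatives obey the same type of bound, because $(\lambda-\mathcal L)^{-1}\partial_\mu^i\mathcal L$ is bounded on $Z$ uniformly along the contours that define it. The Green's operator is therefore smooth in $\mu$, and the usual proof of smoothness in parameters applies.

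### 4.2 Orders 2 and 3

Take $W$ in the spectral complement of $\varphi\mathcal H_\ell$. Let $W^{[d]}$ and $F^{[d]}$ be the terms of degree $d$ in $Y$, and let $\mathcal G$ be the nonlinear part of the equation at $P$. For $d\geq2$, invariance of the manifold reads

$$
\varphi F^{[d]}+(d\varepsilon-\mathcal L)W^{[d]}=\big[\mathcal G(\varphi Y+W)\big]^{[d]}-\sum_{i=2}^{d-1}DW^{[i]}\,F^{[d+1-i]}.\tag{12}
$$

Set $\varepsilon=0$. For $d=2$, the right-hand side is $G_2(\varphi,\varphi;\cdot)\,Y^2$, and $Y^2$ has components only in even degrees $p\leq2\ell$. Testing against $\psi\mathcal H_\ell$ gives $F^{[2]}=q\Pi_\ell(Y^2)$. Solving in each degree then gives $W^{[2]}=\sum_pw_p\Pi_p(Y^2)$, with $w_p$ as in (5).

For $d=3$, the right-hand side is

$$
2\sum_pG_2(\varphi,w_p;\cdot)\,Y\Pi_p(Y^2)+G_3(\varphi,\varphi,\varphi;\cdot)\,Y^3-DW^{[2]}F^{[2]} .
$$

The last term lies in the spectral complement, and $Y^3=\sum_pY\Pi_p(Y^2)$. Testing against $\psi\mathcal H_\ell$ gives the coefficients $c_p$. This proves Theorem 1. ∎

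### 4.3 Higher orders

We claim that $F^{[d]}\in\mathcal T_\ell$, and that $W^{[d]}$ is a finite sum of profiles multiplied by elements of $\mathcal T$.

By Leibniz's rule, the derivative of an element of $\mathcal T$ along a tree field lies in $\mathcal T$. If the claim holds below degree $d$, the right-hand side of (12) is therefore a finite sum of radial functionals multiplied by elements of $\mathcal T$. Split these elements with the $\Pi_p$. On each piece, the centre projection and the inverse of $d\varepsilon-\mathcal L$ on the complement act only on the radial factor.

This proves the claim for every small $\varepsilon$. Differentiating in $\varepsilon$ gives (6).

### 4.4 Realisation

**A linear Turing pair.** Take (2) with $n=2$, $B=\mathbb D_U=I$, $K=\kappa I$ and

$$
g_0(u)=\begin{pmatrix}3+\mu&-4\\4&-4\end{pmatrix}u,\qquad\mathbb D_u=\frac{R^2}{\ell(\ell+1)}\operatorname{diag}(1,4).
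$$

For $\kappa=0$ the bulk decouples and is stable. With $x=p(p+1)/(\ell(\ell+1))$, the surface matrix in degree $p$ has trace $\mu-1-5x$ and determinant $4(x-1)^2-4\mu(1+x)$. So $\mu=0$ is a primary Turing point of wavenumber $\ell$. The surface parts of $\varphi$ and $\psi$ are proportional to $(2,1)$ and $(2,-1)$.

The Turing point persists for a small $\kappa>0$, which we fix. Normalise the $u_1$-component of $\varphi$ to be one, and let $\psi_1\neq0$ be that of $\psi$. On the centre manifold, $u_1$ then has leading term $Y$. Here and below, order means total degree in $(Y,\varepsilon)$.

**Auxiliary species.** Give $u_1$ weight one, and append species $(V,v)$ successively, with

$$
\partial_tV=\nabla_\Omega^2V-V,\qquad\partial_rV=\kappa(v-V),\qquad\partial_tv=\nabla^2_\Gamma v-v-\kappa(v-V)+S .
$$

Here $S$ is a weighted homogeneous polynomial, of weight $d\geq2$, in $u_1$ and the earlier auxiliary surface species. The new species $v$ receives weight $d$. The auxiliary linearisation is triangular, stable and decoupled from the pair, so the Turing point remains primary.

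Suppose $S=T(Y)+$ terms of order greater than $d$. Since $F$ has order at least two, a time derivative raises the order. At order $d$, therefore, $v$ is the steady response $\sum_pm_p\Pi_pT$, where

$$
m_p^{-1}=1+\frac{p(p+1)}{R^2}+\frac{\kappa\Lambda_p}{\kappa+\Lambda_p},\qquad 
R^2\Lambda_p=\min_{V(R)=1}\int_0^R\big(r^2V'^2+(r^2+p(p+1))V^2\big)dr .
$$

This conclusion does not depend on any nonlinear terms added to the equations of the pair.

The $m_p$ are strictly decreasing. By Lagrange interpolation, each $\Pi_p$ is a polynomial in the response operator on any finite range of degrees. Sums and products are supplied by the kinetics. Hence every homogeneous $T\in\mathcal T$ of positive degree is the leading term of a polynomial in finitely many species.

**Feedback.** A homogeneous tree field $T$ of degree $d\geq2$ is a sum of terms $\Pi_\ell(T'T'')$, with $T',T''\in\mathcal T$ of positive degree. So $T$ is $\Pi_\ell$ of the leading term of a polynomial $S$ that has no linear part.

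Add $\varepsilon^iS/(R^2\psi_1)$ to the equation for $u_1$. The linearisation is unchanged. By (12), $F$ is unchanged below order $i+d$, and at that order it changes by $\varepsilon^iT$. Its existing terms are of the form (6), by Section 4.3. We can therefore correct them, one order at a time, to any prescribed values. This proves Theorem 2. ∎

## 5 Examples

### 5.1 Linear bulk kinetics

Write $\varphi=(\Phi,\varphi_u)$ and $\psi=(\Psi,\psi_u)$. For the class (2), $\Phi$ and $\Psi$ are given by modified spherical Bessel functions. Up to normalisation, (5) then reproduces the nonlinear coefficients derived in [5, Section 4]. It also gives the cubic terms when $q\neq0$.

By (3), the dependence of $K$ and $\mathbb D_U$ on $\mu$ contributes

$$
-R^2\,\partial_\mu K\,(\varphi_u-\Phi(R))\cdot(\psi_u-\Psi(R))-\int_0^R\big(r^2\,\partial_\mu\mathbb D_U\Phi'\cdot\Psi'+\ell(\ell+1)\,\partial_\mu\mathbb D_U\Phi\cdot\Psi\big)dr
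$$

to $C_{1,1}$, in addition to its effect on the ground state. Both terms differ from those in [5, Theorem 1].

As a check, take $n=R=\mathbb D_U=\mathbb D_u=1$, $B=0$, $g_0=5u/2$ and $K=\mu$. The exact dispersion relation for $\ell=1$ is

$$
\lambda=\frac12-\frac{\mu\Lambda}{\mu+\Lambda},\qquad\Lambda=\frac{\sqrt\lambda\,i_1'(\sqrt\lambda)}{i_1(\sqrt\lambda)}=1+\frac\lambda5+O(\lambda^2).
$$

At $\mu^*=1$ it gives $d\lambda/d\mu=-5/21$. Formula (3), with $\Phi=r\varphi_u/2$, gives $-\frac14\big/\frac{21}{20}=-5/21$ as well. The formula of [5] gives $-10/21$ in the limit $B\to0$. The worked examples in [5] vary only $g_0$ or $\mathbb D_u$, and are not affected.

### 5.2 Cubic degradation in the bulk

Take (2) with $B=0$, $g_0(0)=0$ and $P=0$, and replace the bulk kinetics by $f_i=-\sigma_iU_i^3$. The linear problem is unchanged, and

$$
\Phi_i=\theta_i\varphi_{u,i}(r/R)^\ell,\qquad\Psi_i=\theta_i\psi_{u,i}(r/R)^\ell,\qquad\theta_i=\frac{K_iR}{K_iR+\ell(\mathbb D_U)_{ii}} .
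$$

By (5), the bulk reaction adds

$$
-\frac{R^3}{4\ell+3}\Big(\sum_i\sigma_i\theta_i^4\varphi_{u,i}^3\psi_{u,i}\Big)\Pi_\ell(Y^3)
$$

to the amplitude equation. Degradation of a species with $\varphi_{u,i}\psi_{u,i}>0$ therefore promotes saturation. Degradation of a species with $\varphi_{u,i}\psi_{u,i}<0$ promotes a subcritical bifurcation.

## 6 Conclusion

We have justified amplitude equations for BS-RDEs in a ball with nonlinear bulk kinetics and coupling, and identified their possible Taylor polynomials at all orders. For every odd $\ell\geq17$, the cubic terms can select patterns with at most one nontrivial symmetry. The cubic truncation predicts that these patterns are steady, but on an open set of systems they rotate. No Hopf bifurcation or interaction between different wavenumbers is needed.

Several questions remain. The systems in Theorem 3 are obtained by an existence argument, with a number of species that we have not estimated, and stable steady patterns may coexist with the waves. We do not claim that the bound $17$ is sharp. It would be interesting to find the smallest wavenumber and number of species for which the phenomenon occurs, and to decide whether the factor $\varrho$ in Lemma 1(c) can be removed.

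## Supplementary materials

### A Proof of Lemma 1

**(a)** By the Clebsch–Gordan rule, a nonzero $O(3)$-equivariant bilinear map $\mathcal H_p\times\mathcal H_{p'}\to\mathcal H_{p''}$ exists only when $p+p'+p''$ is even and the triangle inequalities hold. It is then unique up to scale. In these cases the integral of the three Legendre polynomials is nonzero, so the map is a multiple of the projected product.

In particular, $Y\otimes Y\mapsto Y^2$ identifies $\operatorname{Sym}^2\mathcal H_\ell$ with $\mathcal H_0\oplus\mathcal H_2\oplus\dots\oplus\mathcal H_{2\ell}$. Equivariants of degrees two, three and four are linear equivariant functions of $Y^2$, $Y\otimes Y^2$ and $Y^2\otimes Y^2$ respectively. They are therefore combinations of

$$
\Pi_\ell(Y^2),\qquad\Pi_\ell\big(Y\,\Pi_p(Y^2)\big),\qquad\Pi_\ell\big(\Pi_p(Y^2)\,\Pi_{p'}(Y^2)\big).
$$

Those of lower degree are multiples of $Y$.

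**(b)** We prove a slightly stronger statement. For every equivariant polynomial map $G:\mathcal H_\ell\to\mathcal H_p$,

$$
\omega^kG\in\mathcal T\quad\text{for all large }k.\tag{13}
$$

The algebra $\mathcal T$ is closed under the Laplacian $\Delta$ of $S^2$, which acts on each element as a finite combination of the $\Pi_p$. It is therefore closed under

$$
\nabla T\cdot\nabla T'=\tfrac12\big(\Delta(TT')-T\Delta T'-T'\Delta T\big).
$$

In particular $\omega\in\mathcal T$.

Regard the elements of $\mathcal T$ as functions of $(Y,x)\in\mathcal H_\ell\times S^2$, and work on the dense set where $\omega\neq0$. Let $\mathcal A=\mathcal T[1/\omega]$, which is also closed under these two operations. Let $e_1=\nabla Y$, let $e_2$ be $e_1$ turned through a right angle, and let $\partial_1,\partial_2$ be the derivatives along these fields. Define $\mathcal A'$ as the $\mathcal A$-span of $\partial_2\mathcal A$. Call elements of $\mathcal A$ even and elements of $\mathcal A'$ odd.

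We have $\partial_1\mathcal A\subset\mathcal A$. A product of two odd elements is even, because

$$
\partial_2T\,\partial_2T'=\omega\,\nabla T\cdot\nabla T'-\partial_1T\,\partial_1T' .
$$

For $T\in\mathcal A$, write $\nabla T=s_1e_1+s_2e_2$ with $s_i=\partial_iT/\omega$. Since $\operatorname{div}e_1=\Delta Y$ and $\operatorname{div}e_2=0$, taking the divergence and the curl gives

$$
\Delta T=\partial_1s_1+s_1\Delta Y+\partial_2s_2,\qquad0=\partial_2s_1-\partial_1s_2-s_2\Delta Y .
$$

So $\partial_2s_2$ is even and $\partial_1s_2$ is odd. The functions $s_2$ span $\mathcal A'$ over $\mathcal A$. Hence $\partial_1$ preserves parity and $\partial_2$ reverses it.

The Hessian of $Y$ has components

$$
\operatorname{Hess}Y(e_1,e_i)=\tfrac12\partial_i\omega,\qquad\operatorname{Hess}Y(e_2,e_2)=\omega\Delta Y-\tfrac12\partial_1\omega .
$$

These determine $\nabla_{e_i}e_1=\omega^{-1}\sum_m\operatorname{Hess}Y(e_i,e_m)e_m$, and $\nabla_{e_i}e_2$ is this vector turned through a right angle. By induction, each component in the frame $(e_1,e_2)$ of each covariant derivative of $Y$ is even or odd, according to the number of indices equal to 2.

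A spherical harmonic is determined linearly by finitely many of its derivatives at one point. So $G(Y)(x)$ is a polynomial in the components of the covariant derivatives of $Y$ in an orthonormal frame at $x$. The same polynomial serves for all points and frames, because $O(3)$ acts transitively on them.

Average this expression over the four frames $(\pm e_1,\pm e_2)/\sqrt\omega$. Only monomials with an even number of each index survive. They involve integer powers of $\omega$ and lie in $\mathcal A$. Thus $G\in\mathcal A$, which is (13). Applying $\Pi_\ell$ gives (b).

**(c)** Let $G_i$ be finitely many generators of the module of equivariants, and choose $M=M_k$ with all $MG_i\in\mathcal T_\ell$. Write $(\operatorname{adj}M)G=\sum_i\theta_iG_i$ with invariant polynomials $\theta_i$, so that $(\det M)G=\sum_i\theta_iMG_i$.

By (13) with $p=0$, we have $\omega^{k'}\theta_i\in\mathcal T$ for large $k'$. Applying $\Pi_0$ gives $\Pi_0(\omega^{k'})\theta_i\in\mathcal T$. Hence $\varrho=\Pi_0(\omega^{k'})\det M$ has the required properties. ∎
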